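\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem*{thC}{Theorem C}
\newtheorem*{thD}{Theorem D}
\newtheorem*{thE}{Theorem E}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\cO}{\mathcal O}
\newcommand{\cEnd}{\mathcal End\,}
\newcommand{\oM}{\overline M}
\DeclareMathOperator{\Spl}{Spl}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Frobenius splittings of moduli of complexes]{On the Mukai form and Frobenius splittings of moduli spaces of complexes on surfaces}
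\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the moduli space of simple perfect complexes on a Frobenius split Calabi--Yau surface is Frobenius split, in every characteristic. The surface may be singular or reducible. We first show that the Cartier operator fixes the Pfaffian of the Mukai form. We then pass to split Poisson surfaces, and complexes without higher self-extensions, by gluing two copies of the surface along the anticanonical curve. Finally, we deduce that all Gieseker moduli spaces of torsion-free sheaves on a split rational Poisson surface are split, and that general curves on these surfaces, and on ordinary K3 and abelian surfaces, are ordinary.
\end{abstract}
\maketitle

\section{Introduction and statements of results}

\subsection{Introduction}
Let $S$ be a smooth projective surface over an algebraically closed field $k$. A non-zero section $\sigma$ of $\omega_S^{-1}$ is a Poisson structure on $S$. If $\sigma$ has no zeros, smooth moduli spaces of simple sheaves on $S$ carry the symplectic form of Mukai \cite{Mu}. In general they carry the Poisson structure of Tyurin and Bottacin \cite{Ty,Bo}; see also \cite{Ra}.

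From now on $k$ has characteristic $p>0$. Following Mehta and Ramanathan \cite{MR}, a $k$-scheme $X$ with absolute Frobenius $F$ is \emph{split} if some $\cO_X$-linear map $\varphi\colon F_*\cO_X\to\cO_X$ has $\varphi(1)=1$. If $X$ is split and projective, ample line bundles have no higher cohomology, and Kodaira vanishing holds if $X$ is also smooth \cite[\S1.2]{BK}. Kumar and Thomsen \cite{KT} proved that the Hilbert schemes of points of a smooth split surface are split. These are moduli spaces of sheaves of rank one. The problem considered here is whether the other moduli spaces of sheaves and complexes on $S$ are split when $\sigma^{p-1}$ splits $S$.

The closest result is the recent theorem of J.~Peng \cite[Theorems A and B]{Pe}. For $p>2$, he constructs an anticanonical section on a moduli space of stable sheaves on $S$, provided that its general symplectic leaf has positive dimension. He shows that this section splits the moduli space and its Gieseker compactification exactly when $\sigma^{p-1}$ splits $S$. He also treats principal bundles and instantons, which we do not consider. His theorems leave open characteristic two, moduli spaces whose leaves are points, moduli of complexes such as Bridgeland moduli spaces, and singular surfaces.

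We treat all of these cases by one argument, independent of \cite{Pe}. No stability condition enters, and a single splitting is defined on the whole non-separated moduli space. The main new step is to realize the moduli space of a Poisson surface as a retract of a symplectic one, attached to a reducible surface. This makes any analysis of the symplectic leaves unnecessary. The cases that we do not reach are listed in Remark \ref{limits}.

\subsection{The Mukai form of a split Calabi--Yau surface}
By a \emph{surface} we mean a connected, reduced, projective Gorenstein $k$-scheme of pure dimension two. A perfect complex $E$ on a surface $X$ is \emph{simple} if $\Hom(E,E)=k$ and $\Ext^j(E,E)=0$ for $j<0$. By \cite{In} and \cite[\S4.3]{Li}, such complexes are parametrized by an algebraic space $\Spl(X)$, locally of finite type over $k$. It carries a universal complex \'etale locally, and its tangent space at $E$ is $\Ext^1(E,E)$. Splittings of algebraic spaces are taken in the \'etale topology, so they pass to open subspaces and to \'etale covers.

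\begin{definition}
A \emph{Calabi--Yau surface} is a surface $Y$ such that $\omega_Y\cong\cO_Y$ and the Picard scheme $\Pic(Y)$ is smooth.
\end{definition}

K3 and abelian surfaces are examples, and they are split exactly when they are ordinary. If $Y$ is a split Calabi--Yau surface, then $\omega_Y$ has a generator $\Omega$ fixed by the Cartier operator. With this normalization, each family $E$ of perfect complexes on $Y$ defines a bilinear form $\beta_E$ on its base, the \emph{Mukai form} (see \S\ref{mukai}). For an alternating form $\beta$ we write
\[
\beta^{[n]}(u_1,\dots,u_{2n})=\Pf\big(\beta(u_i,u_j)\big).
\]

\begin{thA}
Let $Y$ be a split Calabi--Yau surface, $K$ a finitely generated field extension of $k$, and $E$ a perfect complex on $Y_K$. Then $\beta_E$ is alternating, and every $\beta_E^{[n]}\in\Omega^{2n}_K$ is closed and fixed by the Cartier operator.
\end{thA}

\begin{thB}
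If $Y$ is a split Calabi--Yau surface, then $\Spl(Y)$ is smooth and split.
\end{thB}

In particular, every moduli space of Gieseker stable sheaves or Bridgeland stable objects on an ordinary K3 or abelian surface is split.

The link between splittings and the Cartier image of a symplectic form appears in Druel's work \cite{Dr}. Pfaffian powers were used to construct splittings by Peng and Yu \cite{PY}; they are needed because $\beta^{\wedge n}=0$ for $n\ge p$. The comparison of the Mukai form with a form on zero-cycles is classical; see \cite{Ty} and \cite[Chapter 10]{HL}.

\subsection{Doubling a Poisson surface}
\begin{definition}\label{pair}
A \emph{split pair} $(S,D)$ consists of a surface $S$ and a non-zero effective Cartier divisor $D$ with $\cO_S(-D)\cong\omega_S$, such that
\begin{enumerate}
\item some splitting of $S$ preserves the ideal of $D$;
\item the restriction $H^1(S,\cO_S)\to H^1(D,\cO_D)$ is injective.
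\end{enumerate}
\end{definition}

If $S$ is smooth and $D$ is the divisor of $\sigma$, then (1) says that a scalar multiple of $\sigma^{p-1}$ splits $S$ \cite[Theorem 1.4.10]{BK}. This holds whenever $D$ has a node \cite[Theorem 1.3.8]{BK}. Condition (2) is automatic if $H^1(S,\cO_S)=0$, or if $S$ is smooth and $p>2$ (Lemma \ref{auto}). Thus any smooth rational surface with an anticanonical cycle of rational curves, for instance a smooth projective toric surface, gives a split pair for every $p$.

Let $M(S)\subset\Spl(S)$ be the open subspace where $\Ext^j(E,E)=0$ for all $j\ge2$.

\begin{thC}
For every split pair $(S,D)$, the space $M(S)$ is split.
\end{thC}

When $S$ is smooth, $M(S)$ contains every simple torsion-free sheaf $E$. Indeed, $\Ext^2(E,E)^*=\Hom(E,E(-D))$ is a subspace of $\End(E)=k$ that does not contain the identity.

\subsection{Semistable sheaves and ordinary curves}
Applying Theorem C to a blow-up of $S$, we obtain splittings of singular moduli spaces. We need not assume that any stable sheaf exists.

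\begin{thD}
Let $(S,D)$ be a split pair with $S$ smooth, and let $H$ be any polarization. The moduli space $\oM$ of Gieseker $H$-semistable torsion-free sheaves with any fixed Hilbert polynomial is split.
\end{thD}

For $p>2$ and leaves of positive dimension, this is due to Peng \cite{Pe}. A consequence over $\mathbb C$ is given in Corollary \ref{zero}. In rank zero, Theorems B and C give a statement about curves.

\begin{thE}
Let $S$ be a smooth surface. Assume that $(S,D)$ is a split pair, or that $S$ is a split Calabi--Yau surface and $D=0$. Let $\Gamma\subset S$ be a smooth connected curve not contained in $D$. Then a general deformation of $\Gamma$ in $S$ is ordinary. In particular, if $H^1(S,\cO_S)=0$, a general member of $|\Gamma|$ is ordinary.
\end{thE}

For example, a general plane section of any smooth ordinary quartic surface is ordinary. Earlier results of this kind concern general complete intersections \cite{Il} and hypersurfaces in toric and flag varieties \cite{HLYY}. The splitting hypothesis cannot be dropped: all smooth plane sections of the Fermat cubic surface in characteristic two are supersingular.

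\begin{remark}\label{limits}
We do not treat surfaces with trivial dualizing sheaf and non-reduced Picard scheme, or the irregular ruled surfaces in characteristic two for which Definition \ref{pair}(2) fails. For a Calabi--Yau surface, we obtain a splitting of a moduli space of semistable objects only when it is normal and its strictly semistable locus has codimension at least two. In that case the splitting of Theorem B extends by \cite[Lemma 1.1.7]{BK}.
\end{remark}

\section{The Mukai form of a split Calabi--Yau surface}

\subsection{Basics on the Cartier operator}
We consider differential forms on a smooth $k$-scheme or on a finitely generated field extension of $k$. The Cartier operator $C$ is defined on closed forms. It is additive and multiplicative, commutes with pull-back, and satisfies $C(f^p\eta)=fC(\eta)$. Its inverse $C^{-1}$ takes values in closed forms modulo exact forms. See \cite[\S1.3]{BK}.

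Call $\eta$ \emph{logarithmic} if it is closed and $C(\eta)=\eta$. Equivalently, $C^{-1}(\eta)$ is the class of $\eta$ modulo exact forms. Logarithmic forms make up an $\mathbb F_p$-algebra and are preserved by pull-back. A form over a field is logarithmic if it becomes so over a finite separable extension.

\begin{lemma}\label{pf}
Let $\beta=\beta_1+\dots+\beta_N$, where each $\beta_i$ is a decomposable logarithmic $2$-form. Then $\beta^{[n]}$ is logarithmic for every $n$.
\end{lemma}

\begin{proof}
It suffices to show that
\[
\beta^{[n]}=\sum_{i_1<\dots<i_n}\beta_{i_1}\wedge\dots\wedge\beta_{i_n}.
\]
Write $\beta_i=\alpha_i\wedge\alpha_i'$. The formula is a polynomial identity over $\mathbb Z$ in the coefficients of the $\alpha_i$ and $\alpha_i'$, so it can be checked over $\mathbb Q$. There it follows from $\beta^{\wedge n}=n!\,\beta^{[n]}$ and $\beta_i\wedge\beta_i=0$.
\end{proof}

\subsection{The Mukai form}\label{mukai}
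For the rest of this section, $Y$ is a split Calabi--Yau surface. Frobenius is injective, hence bijective, on each $H^j(Y,\cO_Y)$. Its action on $H^2(Y,\cO_Y)$ is dual to the action on $H^0(Y,\omega_Y)$ of the trace $F_*\omega_Y\to\omega_Y$, which is $C$ on the smooth locus $Y^{\rm sm}$. We can therefore scale a generator $\Omega$ of $\omega_Y$ so that $C(\Omega)=\Omega$. Pairing with $\Omega$ is then an isomorphism
\begin{equation}\label{tau}
\tau\colon H^2(Y,\cO_Y)\to k\qquad\text{with}\qquad \tau(F\zeta)=\tau(\zeta)^p.
\end{equation}

Let $A$ be a smooth $k$-algebra or a finitely generated field extension of $k$, and let $E$ be a perfect complex on $Y_A$. A $k$-derivation $u$ of $A$ has a Kodaira--Spencer class $\kappa_E(u)\in\Ext^1(E,E)$. Extending $\tau$ linearly over $A$, set
\[
\beta_E(u,v)=\tau\big(\tr(\kappa_E(u)\circ\kappa_E(v))\big)\in A.
\]
This form is compatible with base change. It does not change when $E$ is tensored with a line bundle pulled back from $Y$ or from $\Spec A$.

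\begin{lemma}\label{add}
The map $E\mapsto\beta_E$ is additive in exact triangles.
\end{lemma}

\begin{proof}
Represent $E$ by a bounded complex $(V^\bullet,\partial)$ of vector bundles. Extend $u$ to $\cO_{Y_A}$ so that it kills $\cO_Y$. On the members $U_a$ of an affine cover, lift $u$ to operators $\nabla_a$ of degree zero on $V^\bullet$ satisfying the Leibniz rule. Up to signs, $\kappa_E(u)$ is represented by the \v Cech hypercocycle $(\nabla_b-\nabla_a,[\partial,\nabla_a])$; see \cite[\S10.1]{HL}. The trace kills endomorphisms of $V^\bullet$ of non-zero degree, so only the terms $\nabla_b-\nabla_a$ contribute to $\beta_E$. Hence $\beta_E=\sum_j(-1)^j\beta_{V^j}$. Apply this to mapping cones.
\end{proof}

\subsection{Proof of Theorem A}
We compute $\beta$ for line bundles and for points, and then reduce to these two cases.

\begin{lemma}\label{line}
For a line bundle $L$ on $Y_K$, the form $\beta_L$ is a sum of decomposable logarithmic $2$-forms.
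\end{lemma}

\begin{proof}
Since $F$ is bijective on $H^1(Y,\cO_Y)$ and $k$ is algebraically closed, this space has a basis $(\xi_i)$ with $F\xi_i=\xi_i$. Put $m_{ij}=\tau(\xi_i\cup\xi_j)$. Then $m_{ji}=-m_{ij}$, and $m_{ij}\in\mathbb F_p$ by \eqref{tau}. The class $\xi_i\cup\xi_i$ is the obstruction to extending the cocycle $1+\epsilon\xi_i$ from $k[\epsilon]/(\epsilon^2)$ to $k[\epsilon]/(\epsilon^3)$. As $\Pic(Y)$ is smooth, $m_{ii}=0$, also for $p=2$.

Let $d$ be the differential of $Y_K$ over $Y$, and let $g_{ab}$ be transition functions of $L$. Write
\[
\{dg_{ab}/g_{ab}\}=\sum_i\xi_i\otimes\alpha_i\quad\text{in}\quad
H^1(Y_K,\Omega^1_{Y_K/Y})=H^1(Y,\cO_Y)\otimes_k\Omega^1_K.
\]
Then $\kappa_L(u)=\pm\sum_i\alpha_i(u)\xi_i$, and so $\beta_L=\sum_{i<j}m_{ij}\,\alpha_i\wedge\alpha_j$.

It remains to see that each $\alpha_i$ is logarithmic. Consider the inverse Cartier map of abelian sheaves
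\[
\Omega^1_{Y_K/Y}\to\Omega^1_{Y_K/Y}/d\cO_{Y_K},\qquad f\,dg\mapsto f^pg^{p-1}dg.
\]
On $Y_{K^p}$, which is homeomorphic to $Y_K$, the target is the trivial bundle with fibre $\Omega^1_K/dK$. So the induced map on $H^1$ is $F\otimes C^{-1}$, with values in $H^1(Y,\cO_Y)\otimes_k(\Omega^1_K/dK)$. On forms $dg/g$ the map agrees with the natural projection. Therefore $\sum\xi_i\otimes C^{-1}(\alpha_i)=\sum\xi_i\otimes[\alpha_i]$, as required.
\end{proof}

\begin{lemma}\label{point}
Let $x\in Y^{\rm sm}(K)$, and let $\cO_x$ be the corresponding skyscraper sheaf on $Y_K$. Then $\beta_{\cO_x}=\pm x^*\Omega$. In particular, this form is decomposable and logarithmic.
\end{lemma}

\begin{proof}
Choose \'etale coordinates $t_1,t_2$ on $Y$ near the image of $x$, and write $\Omega=g\,dt_1\wedge dt_2$. Put $x_i=x^*t_i\in K$ and $s_i=t_i-x_i$. Near $x$, the sheaf $\cO_x$ is resolved by the Koszul complex with differential $s_1\iota_1+s_2\iota_2$, where $\iota_1,\iota_2$ are the contractions. The algebra $\Ext^\bullet(\cO_x,\cO_x)$ is the exterior algebra on $\iota_1,\iota_2$. Differentiating the differential gives $\kappa(u)=\pm(u(x_1)\iota_1+u(x_2)\iota_2)$, whence
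\[
\kappa(u)\circ\kappa(v)=\pm(dx_1\wedge dx_2)(u,v)\,\iota_1\iota_2.
\]
The class $\iota_1\iota_2$ is the composite $\cO_x\to\cO[2]\to\cO_x[2]$ of the Koszul class and the quotient map. By cyclicity, its trace is the composite $\cO\to\cO_x\to\cO[2]$. Up to sign, this is the image of the local cohomology class $[1/(s_1s_2)]\in H^2_x(\cO)$. Its pairing with $\Omega$ is the residue of $\Omega/(s_1s_2)$, namely $g(x)$. This proves the formula. The last assertion follows because $\Omega$ is a logarithmic $2$-form on a smooth surface.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma \ref{pf}, it is enough to write $\beta_E$ as a sum of decomposable logarithmic $2$-forms over a finite separable extension of $K$. By Lemmas \ref{add} and \ref{line}, we may assume that $E=V$ is a vector bundle of rank $r\ge2$. After twisting by an ample line bundle from $Y$, we may also assume that the global sections of $V_{\overline K}$ surject onto $V_{\overline K}/\mathfrak m_y^2V_{\overline K}$ for every closed point $y$ of $Y_{\overline K}$.

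Consider maps $\psi\colon\cO^{r-1}\to V$, and fix $y$. The condition that $\psi(y)$ is not injective has codimension two, and the condition that its kernel has dimension at least two has codimension at least six. Where the kernel is a line, the degeneracy scheme $Z$ of $\psi$ is locally the zero scheme of a section of a bundle of rank two. If $y$ is a smooth point, the condition that this section vanishes at $y$ and is not transverse there has codimension three.

Since $Y$ is reduced, its singular locus has dimension at most one. So for $\psi$ in a dense open subset of $\Hom(\cO^{r-1},V)$, the scheme $Z$ is finite and \'etale over $K$ and lies in $Y^{\rm sm}_K$. This open subset has a $K$-point because $K$ is infinite. For such a $\psi$, wedging with its $r-1$ components gives a sequence
\[
0\to\cO^{r-1}\to V\to\det V\to(\det V)|_Z\to0.
\]
It is exact: this is clear away from $Z$, and near $Z$ it is the sum of a Koszul resolution and a trivial complex. Over a finite separable extension of $K$, the scheme $Z$ consists of rational points $z_1,\dots,z_N$, and Lemma \ref{add} gives
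\[
\beta_V=\beta_{\det V}-\sum_i\beta_{\cO_{z_i}}.
\]
Now apply Lemmas \ref{line} and \ref{point}.
\end{proof}

\subsection{Proof of Theorem B}
Let $E$ be a simple perfect complex on $Y$. By Serre duality, the pairings
\begin{equation}\label{serre}
\Ext^j(E,E)\times\Ext^{2-j}(E,E)\to k,\qquad(a,b)\mapsto\tau(\tr(a\circ b))
\end{equation}
are perfect. Taking $j=0$, we see that $\tr\colon\Ext^2(E,E)\to H^2(Y,\cO_Y)$ is bijective.

Smoothness follows by Mukai's argument. The obstruction to lifting a deformation of $E$ along a small extension with kernel $I$ lies in $\Ext^2(E,E)\otimes I$, and its trace is the obstruction to lifting the determinant. For perfect complexes in this generality, see \cite{LO}. The latter obstruction vanishes because $\Pic(Y)$ is smooth. So $\Spl(Y)$ is smooth.

The Mukai forms of the local universal complexes glue to a bilinear form $\beta$ on the tangent bundle of $\Spl(Y)$. It is non-degenerate by \eqref{serre} with $j=1$. Apply Theorem A at the generic points of \'etale charts. We find that $\beta$ is alternating and that, on a component of dimension $2n$, the nowhere vanishing top form $\Theta=\beta^{[n]}$ satisfies $C(\Theta)=\Theta$. Then
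\[
\varphi(f)=C(f\Theta)/\Theta
\]
is compatible with \'etale maps, is additive, and satisfies $\varphi(g^pf)=g\varphi(f)$ and $\varphi(1)=1$. It is therefore a splitting. \qed

\section{Doubling a Poisson surface}

\subsection{The double of a split pair}
We first justify the comment made after Definition \ref{pair}.

\begin{lemma}\label{auto}
If $S$ is smooth and $p>2$, condition {\rm(2)} of Definition \ref{pair} follows from the other assumptions.
\end{lemma}

\begin{proof}
The divisor $D$ is split, hence reduced. Since $-K_S\sim D\ne0$, the surface $S$ is birationally ruled. We may assume $H^1(S,\cO_S)\neq0$. Then $S$ maps onto a smooth curve $B$ with general fibre $\mathbb P^1$, and $H^1(S,\cO_S)=H^1(B,\cO_B)$. The normalization $\widetilde D$ of the horizontal part of $D$ has degree two over $B$. Half the trace splits $\cO_B\to\cO_{\widetilde D}$, so $H^1(B,\cO_B)\to H^1(\widetilde D,\cO_{\widetilde D})$ is injective. This map factors through $H^1(D,\cO_D)$.
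\end{proof}

Let $(S,D)$ be a split pair. Its \emph{double} $Y$ consists of two copies of $S$ glued along $D$. There is a folding map $\varpi\colon Y\to S$, with
\begin{equation}\label{double}
\varpi_*\cO_Y=\{(a,b)\in\cO_S\times\cO_S: a-b\in\cO_S(-D)\}\cong\cO_S\oplus\omega_S.
\end{equation}
The inclusion $i\colon S\to Y$ of the first copy satisfies $\varpi\circ i=\mathrm{id}$.

\begin{lemma}\label{CY}
The double $Y$ is a split Calabi--Yau surface.
\end{lemma}

\begin{proof}
It is reduced and finite over $S$, and it is connected because $D\neq0$. If $\sigma$ is the section of $\omega_S^{-1}$ defining $D$, then $Y$ is the hypersurface $y(y-\sigma)=0$ in the total space of $\omega_S^{-1}$. Hence $Y$ is Gorenstein, and adjunction gives $\omega_Y\cong\varpi^*(\omega_S\otimes\omega_S^{-1})=\cO_Y$. If $\varphi$ is a splitting of $S$ preserving $\cO_S(-D)$, then $(a,b)\mapsto(\varphi(a),\varphi(b))$ is a splitting of $Y$.

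It remains to show that $\Pic(Y)$ is smooth. Let $q=h^1(\cO_S)$, and let $c$ be the number of connected components of the reduced curve $D$. Condition (2) gives $h^1(\cO_S(-D))=c-1$. By \eqref{double}, the tangent space of $\Pic(Y)$ has dimension $q+c-1$.

On the other hand, $H^2(S,\cO_S)$ is dual to $H^0(S,\cO_S(-D))=0$, so $\Pic(S)$ is smooth of dimension $q$. The map $i^*\colon\Pic(Y)\to\Pic(S)$ has the section $\varpi^*$. Its kernel contains the line bundles obtained by gluing two trivial bundles by a locally constant unit on $D$. Their isomorphism classes form the group $(k^\times)^c/k^\times$. Thus $\dim\Pic(Y)\ge q+c-1$, and $\Pic(Y)$ is smooth.
\end{proof}

\subsection{Proof of Theorem C}
For $E\in M(S)$, formula \eqref{double} and Serre duality on $S$ give
\[
\Ext^j_Y(\varpi^*E,\varpi^*E)\cong\Ext_S^j(E,E)\oplus\Ext_S^{2-j}(E,E)^*.
\]
The second summand vanishes for $j\le0$. So $\varpi^*E$ is simple, and we obtain a morphism $e\colon M(S)\to\Spl(Y)$.

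A perfect complex $G$ on $S$ belongs to $M(S)$ if and only if the cone of $k\to R\Hom(G,G)$ has cohomology only in degree one. This is an open condition in families. The complexes on $Y$ whose derived restriction along $i$ lies in $M(S)$ therefore form an open subspace $N\subset\Spl(Y)$, and restriction is a morphism $\rho\colon N\to M(S)$. Since $\varpi\circ i=\mathrm{id}$, the image of $e$ lies in $N$ and
\[
\rho\circ e=\mathrm{id}_{M(S)}.
\]

By Lemma \ref{CY} and Theorem B, the space $N$ has a splitting $\varphi_N$. Let $U\to M(S)$ be \'etale. Then $U\times_{M(S)}N$ is \'etale over $N$, and $e$ induces a section of its projection to $U$. For $f\in\cO(U)$, define
\[
\varphi(f)=e^*\varphi_N(\rho^*f)\in\cO(U).
\]
This is additive and natural in $U$. Moreover $\varphi(1)=1$ and $\varphi(g^pf)=(e^*\rho^*g)\,\varphi(f)=g\varphi(f)$. Hence $\varphi$ splits $M(S)$. \qed

\begin{remark}
A vector bundle on $Y$ is a pair of bundles on $S$ with an isomorphism over $D$. So $N$ plays the role of a symplectic groupoid of $M(S)$, with unit $e$ and source $\rho$. For Hilbert schemes over $\mathbb C$, a groupoid of this kind was constructed by Matviichuk, Pym and Schedler \cite{MPS}.
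\end{remark}

\section{Semistable sheaves and ordinary curves}

\subsection{Proof of Theorem D}
By \cite{La}, $\oM$ is projective and is a good quotient of an open subscheme $R$ of a Quot scheme by a general linear group $G$, where $[R/G]$ is the stack of semistable sheaves. Let $r$ be their rank. For $E$ in $R$, the bundle $E^{**}$ is slope semistable. Since $D\cdot H>0$,
\begin{equation}\label{van}
\Hom(E^{**},E^{**}(-D))=0.
\end{equation}
By duality, $\Ext^2(E,E)=0$ and $H^2(S,\cEnd E)=H^2(S,\cEnd E^{**})=0$. In particular, $R$ is smooth. We will make the sheaves simple by choosing lines in their fibres at many points of $D$.

\smallskip
\emph{Step 1. For all but finitely many $x\in D$, the sheaves that are not locally free at $x$ have codimension at least two in $R$.}

As $H^2(S,\cEnd E)=0$, the map $\Ext^1(E,E)\to H^0(S,\mathcal Ext^1(E,E))$ is surjective. Deformations of $E$ are unobstructed, so they map smoothly to the deformations of the completed stalks of $E$ at its finitely many singular points. The latter include translations that move these points off $D$. Thus a general sheaf in each component $R_0$ of $R$ is locally free along $D$.

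The set of $(E,x)\in R_0\times D$ with $E$ singular at $x$ has finite fibres over $R_0$ and does not dominate it. Its dimension is therefore at most $\dim R_0-1$. Projecting to $D$ proves the claim.

\smallskip
\emph{Step 2. Choice of the points.}

Let $\theta\in\End(E)\subset\End(E^{**})$ be non-scalar. Its characteristic polynomial is constant on $S$. If $\theta$ were scalar at every point of $D$, it would be the same scalar $\lambda$ at all of them. Then $\theta-\lambda$ would vanish on the reduced curve $D$, contrary to \eqref{van}. So $\theta$ gives a non-zero section of $(\cEnd E^{**})/\cO_S$ on some irreducible component of $D$.

The bundles $E^{**}$ form a bounded family. Hence there is an integer $m$, independent of $E$, such that $\dim\End(E)\le m$ and every such section has at most $m$ zeros on that component. Choose $2m+2$ general points on each component of $D$, and call all these points $x_1,\dots,x_n$. Let $R^\circ\subset R$ be the locus of sheaves that are locally free at every $x_j$. By Step 1, its complement has codimension at least two.

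Let $P\to R^\circ$ be the $(\mathbb P^{r-1})^n$-bundle parametrizing tuples $\ell=(\ell_j)$ of lines $\ell_j\subset E|_{x_j}$. Let $P^s\subset P$ be the open set where only scalar endomorphisms of $E$ preserve $\ell$. A non-scalar $\theta$ is non-scalar at $m+2$ or more of the points, so the tuples that it preserves have codimension at least $m+2$. Since $\dim\End(E)\le m$, the complement of $P^s$ has codimension at least two in every fibre of $P$. The group $G/\mathbb G_m$ acts freely on $P^s$. Let $Q$ be the quotient algebraic space.

\smallskip
\emph{Step 3. The space $Q$ is split.}

Let $b\colon S'\to S$ be the blow-up of the $x_j$, with exceptional divisor $\Sigma=\sum\Sigma_j$. The section $\sigma$ defining $D$ lifts to an anticanonical section of $S'$, whose divisor is the strict transform $D'\cong D$. Its $(p-1)$-st power, suitably scaled, is a splitting because it is one on a dense open set. Condition (2) is unchanged, so $(S',D')$ is a split pair.

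For $(E,\ell)\in P$, let $E'\subset(b^*E)(\Sigma)$ be the sheaf of sections whose polar part along $\Sigma_j$ lies in $\ell_j$. Over a small affine neighbourhood $U$ of $x_j$ we have
\[
E'\cong\cO(\Sigma_j)\oplus\cO^{r-1}.
\]
It follows that $E=b_*E'$, and that $\ell_j$ is the image of $b_*(E'(-\Sigma))$ in $E|_{x_j}$. Thus $\End(E')$ is the algebra of endomorphisms of $E$ preserving $\ell$. For $(E,\ell)\in P^s$ the sheaf $E'$ is simple and torsion-free, so we get a morphism $Q\to M(S')$.

Since $R^1b_*\cO=R^1b_*\cO(\pm\Sigma_j)=0$, every deformation of $E'$ over an Artin ring is trivial on $b^{-1}(U)$. The formulas above then identify the deformations of $E'$ with those of $(E,\ell)$. Hence $Q\to M(S')$ is \'etale, and $Q$ is split by Theorem C.

\smallskip
\emph{Step 4. Descent to $\oM$.}

Let $h\colon Q\to\oM$ be the natural map. For an open set $V\subset\oM$, indicate preimages by a subscript. The codimension estimates and the smoothness of $P$ and $R$ give
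\[
\cO(Q_V)=\cO(P^s_V)^G=\cO(P_V)^G=\cO(R^\circ_V)^G=\cO(R_V)^G=\cO(V).
\]
So $h_*\cO_Q=\cO_{\oM}$, and the direct image of a splitting of $Q$ splits $\oM$. \qed

\begin{corollary}\label{zero}
Let $S$ be a smooth complex projective rational surface with an anticanonical cycle of rational curves. Let $\oM$ be a Gieseker moduli space of torsion-free sheaves on $S$, for any polarization. Then $H^j(\oM,L)=0$ for all ample line bundles $L$ and all $j>0$.
\end{corollary}

\begin{proof}
As above, $R$ is smooth, so $\oM$ is normal. Spread out all the data over a finitely generated subring of $\mathbb C$, using the relative moduli space of \cite{La}. For a geometric closed point $s$ of the base, there is a finite bijective morphism $\oM(S_s)\to\oM_s$. After shrinking the base, $\oM_s$ is normal and $R_s\to\oM_s$ is generically smooth on every component. The finite bijective morphism is then birational, hence an isomorphism. By Theorem D, $\oM_s$ is split, so $H^j(\oM_s,L_s)=0$ for $j>0$. The result follows by semicontinuity.
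\end{proof}

\subsection{Proof of Theorem E}
We may assume that $\Gamma$ has genus $g\ge1$. Let $B$ be a connected neighbourhood of $\Gamma$ in the Hilbert scheme of $S$, consisting of smooth connected curves not contained in $D$. Let $J\to B$ be the relative Jacobian.

A line bundle $E$ on such a curve is a simple sheaf on $S$. It is locally generated by one element, and so are its flat deformations. These deformations are therefore line bundles on flat deformations of the curve. Hence $J$ is an open subspace of $\Spl(S)$. We claim that $J$ is smooth and split.
\begin{itemize}
\item If $D=0$, this is Theorem B.
\item If $\Gamma\cdot D>0$, then $\Ext^2(E,E)^*=\Hom(E,E(-D))=0$. So $J$ is smooth and lies in $M(S)$, and Theorem C applies.
\item If $D\ne0$ and $\Gamma\cdot D=0$, the curves avoid $D$. Viewing them in the first copy of $S\setminus D$ in the double $Y$ makes $J$ open in $\Spl(Y)$, and Theorem B applies.
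\end{itemize}

In particular, $B$ is smooth. Let $K$ be its function field. The splitting of $J$ localizes to the generic fibre $J_K$. So the absolute Frobenius is non-zero on the line
\[
H^g(J_K,\cO)=\textstyle\bigwedge^gH^1(J_K,\cO).
\]
Thus the Hasse--Witt matrix of $J_K$ has non-zero determinant, and $J_K$ is ordinary. Ordinarity is an open condition, so a general member of $B$ is ordinary. If $H^1(S,\cO_S)=0$, then $B$ is open in $|\Gamma|$. \qed

\end{document}
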